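\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{eje}{Example}

\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Om}[1]{\Omega_{\{#1\}}}

\keywords{Powerful $p$-groups, uniform pro-$p$ groups, Frobenius' theorem, dimension subgroups}
\subjclass[2020]{20D15, 20D60, 20E18}

\begin{document}

\title{A congruence that characterizes powerful $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
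Gonz\'alez-S\'anchez and Zugadi-Reizabal proved that, for $p\geq 5$, a finite $p$-group $G$ is powerful exactly when $x^p=1$ has $p^{d(G)}$ solutions in $G$. We show that for odd $p$ the number of solutions is always a multiple of $p^{d(G)}$, and that for $p\geq 5$ it is a multiple of $p^{d(G)+1}$ unless $G$ is powerful. This comes from a sharp divisibility theorem valid in all finite groups, and it extends to $p$-adic analytic pro-$p$ groups with torsion. We also determine all $p$, $k$ and $i$ for which the inclusion $\gamma_k(G)\leq G^{p^i}$ is equivalent to $x^{p^i}=1$ having $|G:G^{p^i}\gamma_k(G)|$ solutions.
\end{abstract}

\maketitle

\section{Introduction}

Following Lubotzky and Mann \cite{LuMa}, a finite $p$-group or a pro-$p$ group $G$ is called powerful when $G/G^p$ is abelian, or $G/G^4$ is abelian if $p=2$. The finitely generated powerful pro-$p$ groups without torsion are the uniform groups, on which the theory of $p$-adic analytic groups is built \cite{DDMS}. Powerful groups have a power structure close to that of abelian groups. For example, if $\Om{i}(G)$ denotes the set of solutions of $x^{p^i}=1$ in a powerful finite $p$-group $G$, then $|\Om{i}(G)|=|G:G^{p^i}|$ (see \cite{HL,Wil}).

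For odd $p$, Laffey \cite{La73} showed that $|\Om{1}(G)|\geq p^{d(G)}$ in every finite $p$-group. Answering a question of Klopsch and Snopce \cite{KS}, Gonz\'alez-S\'anchez and Zugadi-Reizabal \cite{GZ} proved that for $p\geq 5$ equality holds if and only if $G$ is powerful. Our first result replaces both statements by congruences.

\begin{thmA}
Let $p$ be an odd prime and $G$ a finite $p$-group. Then $p^{d(G)}$ divides $|\Om{1}(G)|$. If $p\geq 5$, the following are equivalent:
\begin{enumerate}
\item $G$ is powerful,
\item $p^{d(G)+1}$ does not divide $|\Om{1}(G)|$.
\end{enumerate}
\end{thmA}

Congruences for $|\Om{1}(G)|$ go back to Frobenius. For odd $p$ this number is divisible by $p^2$ unless $G$ is cyclic (Kulakoff \cite{Ku}), and it is divisible by $p^p$ unless $G$ is absolutely regular or of maximal class (Berkovich \cite{Be}, improving on P.~Hall \cite{Ha36}). In these results the modulus is bounded in terms of $p$, while in Theorem A it grows with $d(G)$.

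We deduce Theorem A from a statement about all finite groups and all primes. It involves the dimension subgroups in characteristic $p$,
$$D_s(G)=\prod_{jp^e\geq s}\gamma_j(G)^{p^e}.$$

\begin{thmB}
Let $p$ be a prime, $q=p^i$ with $i\geq 1$, and $n$ a positive multiple of $q$. In every finite group $G$ the number of solutions of $x^n=1$ is divisible by
$$|G:D_{\lceil q/2\rceil}(G)|,\quad\text{and in particular by}\quad |G:G^q\gamma_{\lceil p/2\rceil}(G)|.$$
For all $p$ and $i$, neither $\lceil q/2\rceil$ nor $\lceil p/2\rceil$ can be replaced by a larger integer, even if $G$ is a $p$-group and $n=q$.
\end{thmB}

Congruences are well suited to pro-$p$ groups with torsion, because large conjugacy classes do not affect them. This leads to the following extension of Theorem A, in which $v_p$ is the $p$-adic valuation.

\begin{thmC}
Let $p$ be an odd prime, $G$ a $p$-adic analytic pro-$p$ group and $T$ its largest finite normal subgroup. Then
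$$d(G)\leq \dim(G)+v_p(|\Om{1}(T)|).$$
If $p\geq 5$, equality holds if and only if $G$ is powerful. In particular, if $p\geq 5$ and $T=1$, then $G$ is uniform if and only if $d(G)=\dim(G)$.
\end{thmC}

For $T=1$ the inequality is due to Klopsch \cite{Kl}. The last assertion was proved for soluble groups in \cite[Theorem 1.2]{KS} and for torsion-free groups in \cite{GZ}.

The main theorem of \cite{GZ} characterizes, more generally, the inclusion $\gamma_k(G)\leq G^{p^i}$ for certain $k\leq p-1$. We find the exact range in which this characterization is valid.

\begin{thmD}
Let $p$ be a prime, $k\geq 2$ and $i\geq 1$. The conditions
\begin{enumerate}
\item $\gamma_k(G)\leq G^{p^i}$,
\item $|G:G^{p^i}\gamma_k(G)|=|\Om{i}(G)|$
\end{enumerate}
are equivalent for all finite $p$-groups $G$ if and only if
$$k\leq p-2,\qquad\text{or}\quad k=p-1\text{ and }i\geq 2,\qquad\text{or}\quad k=p\text{ and }i\geq p+1.$$
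\end{thmD}

The first two ranges are \cite[Theorem B]{GZ}, and the failure for $(k,i)=(p-1,1)$ is \cite[Theorem C]{GZ}. What is new is the answer for all $k\geq p$. It includes the prime $2$: for $i\geq 3$, a finite $2$-group satisfies $[G,G]\leq G^{2^i}$ if and only if $|G:G^{2^i}[G,G]|=|\Om{i}(G)|$.

In Section 2 we prove an identity in central extensions. In Section 3 we combine it with character theory to obtain Theorems A, B and C. Section 4 contains the proof of Theorem D, which uses the $\omega$-maximal groups of \cite{GK}, as in \cite{GZ}, together with Warning's bound for the number of zeros of polynomials over $\F_p$.

\textit{Notation}: Throughout, $q=p^i$ with $i\geq 1$. We write $d(G)$ for the minimal number of (topological) generators of $G$, $G^n$ for the subgroup generated by the $n$th powers, and $\gamma_j(G)$ for the terms of the lower central series. Commutators are left-normed, $[x,y]=x^{-1}y^{-1}xy$, and $[V,{}_rU]=[V,U,\ldots,U]$ with $r$ copies of $U$.

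\section{Dimension subgroups and central extensions}

We first recall some standard formulas. The Hall--Petrescu identity (see \cite[Chap.~III, \S 9]{Hu} and \cite[Theorem 6.3]{Ha69}) says that for elements $x_1,\ldots,x_r$ of any group and all $m\geq 1$,
\begin{equation}\label{HP}
x_1^m\cdots x_r^m=c_1^{m}c_2^{\binom m2}\cdots c_m^{\binom mm}.
\end{equation}
Here $c_1=x_1\cdots x_r$, and $c_j$ is the value at $x_1,\ldots,x_r$ of a word which does not depend on $m$ and lies in the $j$th term of the lower central series of the free group. In particular, for $L=\langle x,y\rangle$,
\begin{equation}\label{Hall}
(xy)^{p^e}\equiv x^{p^e}y^{p^e}\pmod{\gamma_2(L)^{p^e}\prod_{u=1}^e\gamma_{p^u}(L)^{p^{e-u}}}.
\end{equation}
If $U$ and $V$ are normal subgroups of a finite $p$-group, then by \cite[Theorem 2.4]{FeGoJa}
\begin{equation}\label{swap}
[U^{p^e},V]\equiv [U,V]^{p^e}\pmod{\prod_{u=1}^e[V,{}_{p^u}U]^{p^{e-u}}}.
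\end{equation}
For normal subgroups $V,U_1,\ldots,U_l$ of any group, the three subgroup lemma and induction give
\begin{equation}\label{three}
[V,[U_1,\ldots,U_l]]\leq\prod_{\pi\in\mathrm{Sym}(l)}[V,U_{\pi(1)},\ldots,U_{\pi(l)}].
\end{equation}
Finally, $[D_s(G),D_t(G)]\leq D_{s+t}(G)$ and $D_s(G)^p\leq D_{ps}(G)$; see \cite[Chapter 11]{DDMS}.

\begin{lem}\label{exp}
Let $X$ be a finite $p$-group generated by elements of order dividing $p^e$. If $\gamma_{p^u}(X)^{p^{e-u}}=1$ for $1\leq u\leq e$, then $X^{p^e}=1$.
\end{lem}

\begin{proof}
By \eqref{Hall} we have $X^{p^e}\leq\gamma_2(X)^{p^e}$, and by \eqref{swap} the right-hand side is $[X^{p^e},X]$. Since $X$ is nilpotent, $X^{p^e}=1$.
\end{proof}

\begin{lem}\label{filt}
Let $E=E_1\geq E_2\geq\cdots$ be normal subgroups of a finite $p$-group $E$ with $[E_s,E_t]\leq E_{s+t}$ for all $s,t$. Suppose that $E_s^{p^e}\leq\Zen(E)$ whenever $p^es\geq q/2$, and put
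$$B_j=\prod_{s+t\geq j}[E_s,E_t].$$
Then $B_j^{p^e}=1$ whenever $p^ej\geq q$.
\end{lem}

\begin{proof}
For a tuple $\mathbf s=(s_1,\ldots,s_l)$ of positive integers with $l\geq 2$, put
$$E_{\mathbf s}=[E_{s_1},\ldots,E_{s_l}],\qquad \kappa(\mathbf s)=s_1+\cdots+s_l-\max\{s_1,\ldots,s_l\}.$$
For real $x>0$ let $Y_x$ be the product of the $E_{\mathbf s}$ with $\kappa(\mathbf s)\geq x$. The function $\kappa$ is invariant under permutations of the entries and superadditive under concatenation. Hence \eqref{three} gives $[Y_x,Y_y]\leq Y_{x+y}$, and so $\gamma_r(Y_x)\leq Y_{rx}$.

We claim that
\begin{equation}\label{claim}
Y_x^{p^e}=1\quad\text{whenever}\quad p^ex\geq q/2.
\end{equation}
We use induction on $e\geq 0$, so we may assume that $Y_{p^ux}^{p^{e-u}}=1$ for $1\leq u\leq e$. Let $\kappa(\mathbf s)\geq x$ and write $E_{\mathbf s}=[U,V]$, where $U=[E_{s_1},\ldots,E_{s_{l-1}}]$ (that is, $U=E_{s_1}$ if $l=2$) and $V=E_{s_l}$. Then $U\leq E_w$ with $w=s_1+\cdots+s_{l-1}\geq\kappa(\mathbf s)\geq x$, and therefore $U^{p^e}$ is central. Appending a permutation of $(s_1,\ldots,s_{l-1})$ to $\mathbf s$ does not change the largest entry. Thus by \eqref{three},
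$$[V,{}_rU]=[E_{\mathbf s},{}_{r-1}U]\leq Y_{\kappa(\mathbf s)+(r-1)w}\leq Y_{rx}.$$
Now \eqref{swap} yields $E_{\mathbf s}^{p^e}=[U^{p^e},V]=1$, and Lemma \ref{exp} applied to $Y_x$ proves \eqref{claim}.

Suppose that $p^ej\geq q$, and let $s\geq t$ with $s+t\geq j$. Then $s\geq j/2$, so $E_s^{p^e}$ is central. For $r\geq 2$ we have
$$[E_t,{}_rE_s]\leq Y_{t+(r-1)s}\leq Y_{rj/2}.$$
It follows from \eqref{swap} and \eqref{claim} that $[E_s,E_t]^{p^e}=1$. By \eqref{three}, $\gamma_r(B_j)$ lies in a product of groups $E_{\mathbf s}$, where $\mathbf s$ is a concatenation of $r$ pairs, each of sum at least $j$. Deleting a largest entry leaves $r-1$ of these pairs intact. Hence $\gamma_r(B_j)\leq Y_{(r-1)j}\leq Y_{rj/2}$ for $r\geq 2$, and we conclude by \eqref{claim} and Lemma \ref{exp}.
\end{proof}

The next identity is the only place where the value $\lceil q/2\rceil$ enters the proof of the divisibility in Theorem B.

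\begin{pro}\label{identity}
Let $Q$ be a finite $p$-group with $D_{\lceil q/2\rceil}(Q)=1$, let $R$ be a subgroup normalized by an element $g\in Q$, and let $E$ be a central extension of $R$ with kernel $\C^\times$. Given $y,z\in R$, choose preimages $a_j,b_j\in E$ of $g^jyg^{-j}$ and $g^jzg^{-j}$ for $j\in\Z$. Then for every positive multiple $n$ of $q$,
$$(a_0b_0)(a_1b_1)\cdots(a_{n-1}b_{n-1})=(a_0a_1\cdots a_{n-1})(b_0b_1\cdots b_{n-1}).$$
\end{pro}

\begin{proof}
The validity of the identity does not depend on the choice of preimages. Every class in $H^2(R,\C^\times)$ is represented by a cocycle whose values are $|R|$th roots of unity. We may therefore replace $E$ by a finite $p$-subgroup that maps onto $R$. The preimages $E_s$ of $R\cap D_s(Q)$ then satisfy the hypotheses of Lemma \ref{filt}.

Let $F$ be the free group on $\eta,\zeta,\tau$ and let $K$ be the normal closure of $\{\eta,\zeta\}$. Then $K$ is free on the elements $\eta_j=\tau^j\eta\tau^{-j}$ and $\zeta_j=\tau^j\zeta\tau^{-j}$, $j\in\Z$, and $K/[K,K]$ is a free $\Z[\tau^{\pm1}]$-module. Put $K_1=K$ and $K_{s+1}=[K_s,F]$. Since $F/K$ is cyclic, $K_s=\gamma_s(F)$ for $s\geq 2$. We claim that
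\begin{equation}\label{inter}
\gamma_j(F)\cap[K,K]=C_j,\quad\text{where}\quad C_j=\prod_{s+t\geq j}[K_s,K_t].
\end{equation}
Indeed, $C_j\leq K_j\cap[K,K]$ and $[K_j,K]\leq C_{j+1}$, while $[C_j,F]\leq C_{j+1}$ by the three subgroup lemma. Thus $K_j/C_j$ is a $\Z[\tau^{\pm1}]$-module, and $x\mapsto[x,\tau]$ induces an epimorphism $K_j/C_j\to K_{j+1}/C_{j+1}$. The composite
$$K/[K,K]=K_1/C_1\longrightarrow K_j/C_j\longrightarrow K/[K,K]$$
is multiplication by $(\tau-1)^{j-1}$, which is injective. As the first map is onto, the second is injective, and this is \eqref{inter}.

For $m\geq 1$ consider the element of $[K,K]$ given by
\begin{align*}
w(m)&=(\zeta_0\cdots\zeta_{m-1})^{-1}(\eta_0\cdots\eta_{m-1})^{-1}(\eta_0\zeta_0)\cdots(\eta_{m-1}\zeta_{m-1})\\
&=\tau^m(\zeta\tau)^{-m}\tau^m(\eta\tau)^{-m}(\eta\zeta\tau)^m\tau^{-m}.
\end{align*}
It is the product of the $m$th powers of six fixed elements. By \eqref{HP} there are $c_j\in\gamma_j(F)$ such that $w(m)=\prod_{j=1}^mc_j^{\binom mj}$ for all $m$. Taking $m=1,2,\ldots$ in turn shows that every $c_j$ lies in $[K,K]$, and hence in $C_j$.

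Define $\varphi\colon K\to E$ by $\eta_j\mapsto a_j$ and $\zeta_j\mapsto b_j$. It lifts the restriction to $K$ of the homomorphism $F\to Q$ that sends $\eta,\zeta,\tau$ to $y,z,g$. Therefore $\varphi(K_s)\leq E_s$ and $\varphi(c_j)\in B_j$. Since $n$ divides $j\binom nj$, the $p$-part $p^e$ of $\binom nj$ satisfies $p^ej\geq q$ for $1\leq j\leq n$. Lemma \ref{filt} now gives $\varphi(w(n))=1$, as required.
\end{proof}

\section{Counting solutions and recognizing powerful groups}

We prove Theorem B one character at a time. The partition in the first step below is the device used by Klyachko and Mkrtchyan \cite{KM} for divisibility theorems of Solomon type. The cyclic shift of a tensor power in the second step is borrowed from the theory of higher Frobenius--Schur indicators; see \cite{KSZ}.

\begin{teo}\label{char}
Let $G$ be a finite group, $N=D_{\lceil q/2\rceil}(G)$, and $n$ a positive multiple of $q$. Let $\theta\in\Irr(N)$ have inertia group $I$ in $G$. Then
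$$\frac1{|I|}\sum_{x\in G}\theta(x^n)$$
is an algebraic integer.
\end{teo}

\begin{proof}
Since $G^q\leq N$, the sum is defined and $Q=G/N$ is a $p$-group.

\emph{Step 1: reduction to a coset.} For $g\in G$ let $H_g=\bigcap_{j\in\Z}I^{g^j}$. This is the largest subgroup of $I$ normalized by $g$, and it contains $N$. If $x\in gH_g$, then $x$ normalizes $H_g$, so $H_g\leq H_x$. Then $g\in xH_x$, and by symmetry $H_g=H_x$. Thus the cosets $gH_g=H_gg$ form a partition of $G$, and $I$ permutes them by conjugation.

The stabilizer of $gH_g$ in $I$ is $H_g$. It clearly contains $H_g$. Conversely, if $r\in I$ and $g^r\in gH_g$, then $(r^{-1})^gr\in H_g$. So $g$ normalizes the subgroup $\langle r,H_g\rangle$ of $I$, and $r\in H_g$.

The function $x\mapsto\theta(x^n)$ is invariant under conjugation by $I$, and the orbit of $gH_g$ consists of $|I:H_g|$ cosets. It is therefore enough to fix $g$, put $H=H_g$, and show that
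\begin{equation}\label{avg}
\frac1{|H|}\sum_{y\in H}\theta((yg)^n)
\end{equation}
is an algebraic integer.

\emph{Step 2: the average as a trace.} Let $\rho\colon N\to\GL(V)$ afford $\theta$, and put
$$\widehat H=\{(y,A)\in H\times\GL(V)\mid A\rho(x)A^{-1}=\rho(yxy^{-1})\text{ for all }x\in N\}.$$
As $H\leq I$, Schur's lemma shows that $\widehat H$ is a central extension of $H$ with kernel $\C^\times$. The subgroup $\widehat N=\{(x,\rho(x))\mid x\in N\}$ is normal, and $E=\widehat H/\widehat N$ is a central extension of $H/N\leq Q$ with kernel $\C^\times$.

For $y\in H$ put $y_j=g^jyg^{-j}$. Call a sequence $a_j=(y_j,A_j)\in\widehat H$, $0\leq j<n$, \emph{admissible} for $y$ if $a_0a_1\cdots a_{n-1}\in\widehat N$. Since
$$y_0y_1\cdots y_{n-1}=(yg)^ng^{-n}\in N,$$
any sequence of preimages becomes admissible after rescaling $A_0$. Two admissible sequences differ by scalars whose product is $1$. Hence
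$$\Pi(y)=A_0\otimes A_1\otimes\cdots\otimes A_{n-1}\in\GL(V^{\otimes n})$$
depends only on $y$. If $(a_j)$ and $(b_j)$ are admissible for $y$ and $z$, then Proposition \ref{identity}, applied in $E$, shows that $(a_jb_j)$ is admissible for $yz$. Thus $\Pi$ is a linear representation of $H$.

Put $P=\rho(g^n)$ and define $\sigma\in\GL(V^{\otimes n})$ by
$$\sigma(v_0\otimes v_1\otimes\cdots\otimes v_{n-1})=v_1\otimes\cdots\otimes v_{n-1}\otimes Pv_0.$$
It has finite order, because $\sigma^n=P^{\otimes n}$. Computing in a basis gives
$$\tr(\Pi(y)\sigma)=\tr(A_0A_1\cdots A_{n-1}P)=\theta((yg)^n).$$
Moreover $\sigma\Pi(y)\sigma^{-1}=A_1\otimes\cdots\otimes A_{n-1}\otimes PA_0P^{-1}$. With $t=(g^n,P)\in\widehat N$, the sequence $a_1,\ldots,a_{n-1},ta_0t^{-1}$ is admissible for $gyg^{-1}$, since its product is congruent modulo $\widehat N$ to $a_0^{-1}(a_0\cdots a_{n-1})a_0$. Therefore
$$\sigma\Pi(y)\sigma^{-1}=\Pi(gyg^{-1}).$$
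So $\sigma$ commutes with the projection $|H|^{-1}\sum_y\Pi(y)$ onto the subspace fixed by $\Pi(H)$. The number \eqref{avg} is the trace of $\sigma$ on this subspace, which is a sum of roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N=D_{\lceil q/2\rceil}(G)$ and $S(\theta)=\sum_{x\in G}\theta(x^n)$. Evaluating the regular character of $N$ at the $n$th powers, we obtain
$$\frac{|\{x\in G\mid x^n=1\}|}{|G:N|}=\frac1{|G|}\sum_{\theta\in\Irr(N)}\theta(1)S(\theta).$$
The summand is constant on $G$-orbits, so the orbit of a character $\theta$ with inertia group $I$ contributes $\theta(1)S(\theta)/|I|$ to the right-hand side. By Theorem \ref{char} the left-hand side is an algebraic integer, and being rational it is an integer.

Separating the factors with $e\geq i$, $e=i-1$ and $e\leq i-2$ in the definition of $N$, we get
\begin{equation}\label{Dq}
D_{\lceil q/2\rceil}(G)\leq G^q\,\gamma_{\lceil p/2\rceil}(G)^{q/p}\,\gamma_{\lceil p^2/2\rceil}(G).
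\end{equation}
This gives the second divisor. Sharpness is shown in Example \ref{matrices} below.
\end{proof}

Applying Theorem B to each prime divisor of $n$ gives the following companion to the theorem of Frobenius.

\begin{cor}
If $n$ is an odd positive integer, the number of solutions of $x^n=1$ in a finite group $G$ is divisible by $|G:G^n[G,G]|$.
\end{cor}

We now come to the characterization by congruences.

\begin{teo}\label{crit}
Let $p$ be odd, and suppose that $2\leq k\leq(p-1)/2$, or that $k=(p+1)/2$ and $i\geq 2$. For a finite $p$-group $G$ the following are equivalent:
\begin{enumerate}
\item $\gamma_k(G)\leq G^q$,
\item $p\,|G:G^q\gamma_k(G)|$ does not divide $|\Om{i}(G)|$.
\end{enumerate}
\end{teo}

\begin{proof}
If (1) holds, then $|\Om{i}(G)|=|G:G^q\gamma_k(G)|$ by \cite[Theorem B]{GZ} (see also \cite{GJ}), and (2) follows.

Conversely, put $M=G^q\gamma_k(G)^p\gamma_{k+1}(G)$. By \eqref{Dq} and the assumptions on $k$ and $i$, we have $D_{\lceil q/2\rceil}(G)\leq M$. So $|G:M|$ divides $|\Om{i}(G)|$, and (2) forces $M=G^q\gamma_k(G)$. In $\bar G=G/G^q$ this reads $\gamma_k(\bar G)=\gamma_k(\bar G)^p[\gamma_k(\bar G),\bar G]$, whence $\gamma_k(\bar G)=1$.
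\end{proof}

\begin{proof}[Proof of Theorem A]
For odd $p$ we have $\lceil p/2\rceil\geq 2$, so $p^{d(G)}=|G:G^p[G,G]|$ divides $|\Om{1}(G)|$ by Theorem B. The equivalence is Theorem \ref{crit} with $k=2$ and $i=1$.
\end{proof}

For $p\leq 3$, no condition on $d(G)$ and the numbers of elements of each order can characterize powerful groups. For $p=2$, compare $C_4\times C_4$ with the non-abelian group $C_4\rtimes C_4$. For $p=3$, the non-powerful group of order $81$ in \cite[Theorem C]{GZ} has two generators, $8$ elements of order $3$ and $72$ of order $9$, just as $C_9\times C_9$ does. We have not decided whether Theorem \ref{crit} also holds for $(k,i)=((p+1)/2,1)$ when $p\geq 5$.

\begin{proof}[Proof of Theorem C]
Let $U$ be a uniform open normal subgroup of $G$ and put $U_m=U^{p^m}$. The $U_m$ form a base of neighbourhoods of $1$, and $|\Om{1}(U/U_m)|=p^{\dim(G)}$ for $m\geq 1$; see \cite[Chapter 4]{DDMS}. Since $U$ is torsion-free, $TU=T\times U$. Put $v=\dim(G)+v_p(|\Om{1}(T)|)$ and fix an integer $c>v$.

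The centralizer $C$ of $U_c$ in $G$ has the central subgroup $C\cap U_c$ of finite index, so $[C,C]$ is finite by Schur's theorem. Hence the torsion elements of $C$ form a subgroup. It is normal in $G$ and meets $U$ trivially, so it is contained in $T$. The closed sets
$$X_m=\{x\in G\mid x^p\in U_m\text{ and }[u,x]\in U_m\text{ for all }u\in U_c\}$$
decrease with $m$, and their intersection consists of torsion elements of $C$. By compactness there is $m\geq c$ such that $X_m$ lies in the open subgroup $TU$.

Consequently no element of $\Om{1}(G/U_m)$ outside $TU/U_m$ centralizes $U_c/U_m$. In a finite $p$-group, a subgroup of index at most $p^c$ contains all $p^c$th powers. So these elements fall into conjugacy classes of size divisible by $p^c$. As $TU/U_m\cong T\times U/U_m$, we obtain
$$|\Om{1}(G/U_m)|\equiv p^{\dim(G)}\,|\Om{1}(T)|\pmod{p^c}.$$
Thus $v_p(|\Om{1}(G/U_m)|)=v$. Since $U_m\leq G^p$, we have $d(G)=d(G/U_m)$, and $G$ is powerful if and only if $G/U_m$ is. The first two assertions now follow from Theorem A.

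For the last one, recall that the torsion elements of a finitely generated powerful pro-$p$ group form a finite normal subgroup \cite[Theorem 4.20]{DDMS}.
\end{proof}

The following groups complete the proof of Theorem B.

\begin{eje}\label{matrices}
Let $r\in\{1,i\}$, $\Lambda=\Z/p^{i-r+1}\Z$, $h=\lceil p^r/2\rceil$ and $h'=p^r-h$. Let $J$ and $J'$ be the upper unitriangular Jordan blocks over $\Lambda$ of sizes $h$ and $h'$. For $m\geq 1$ let $G$ be the $p$-group of all matrices
$$x=\begin{pmatrix}J^c&X&Z\\0&I_m&Y\\0&0&(J')^c\end{pmatrix},$$
where $c\in\Z$ and $X,Y,Z$ are arbitrary blocks over $\Lambda$. Let $W$ be the subgroup of those $x$ that differ from the identity only in the block $Z$. Its order does not depend on $m$.

Give the first $h$ indices the levels $0,\ldots,h-1$, the middle $m$ indices the level $h$, and the last $h'$ indices the levels $h+1,\ldots,p^r$. Let $\mathfrak a$ be the algebra of matrices whose $(a,b)$ entry vanishes unless $b$ has higher level than $a$. Then $G\leq 1+\mathfrak a$, $\mathfrak a^{p^r+1}=0$ and $G\cap(1+\mathfrak a^{h+1})\leq W$.

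For $0<j<p^r$ the coefficient $\binom qj$ is zero in $\Lambda$, so
$$x^q=1+\binom q{p^r}(x-1)^{p^r},\qquad\text{where } v_p\left(\binom q{p^r}\right)=i-r.$$
Only the top right entry of $(x-1)^{p^r}$ can be non-zero. It equals $c^{p^r-2}\xi\eta$, where $\xi$ is the last row of $X$, $\eta$ is the first column of $Y$, and $c^0=1$. Thus $x^q\neq1$ exactly when this entry is a unit, and
$$\frac{|\Om{i}(G)|}{|G|}=1-\varepsilon(1-p^{-1})(1-p^{-m}),$$
with $\varepsilon=1$ if $p^r=2$ and $\varepsilon=1-p^{-1}$ otherwise. This number has $p$-adic valuation less than $-m$. Hence $|G:W|$ does not divide $|\Om{i}(G)|$ once $p^m\geq|W|$.

For $r=1$ we have $G^q\gamma_{\lceil p/2\rceil+1}(G)\leq W$. For $r=i$ we have $\Lambda=\F_p$, so $\gamma_j(G)^{p^e}\leq1+\mathfrak a^{jp^e}$ and $D_{\lceil q/2\rceil+1}(G)\leq W$. Therefore neither subscript in Theorem B can be increased.
\end{eje}

\section{$\omega$-maximal groups and the case $k=p$}

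Let $\omega$ be a group word and $\omega(G)$ the corresponding verbal subgroup. A finite $p$-group $G$ is $\omega$-maximal when $|H:\omega(H)|<|G:\omega(G)|$ for every $H<G$. The word $\omega$ is interchangeable in $G$ when
\begin{equation}\label{interch}
[\omega(N),G]\leq[N,\omega(G)]\,[\omega(G),G]^p\,[\omega(G),G,G]
\end{equation}
for every normal subgroup $N$. Extending an argument of Thompson \cite{Th69}, Gonz\'alez-S\'anchez and Klopsch \cite[Theorem 3.3]{GK} showed that these two properties together imply $\omega(G)\leq\Zen(G)$. We shall use the word
$$\omega=x^q[y_1,\ldots,y_p]^p[z_1,\ldots,z_{p+1}],\qquad\omega(G)=G^q\gamma_p(G)^p\gamma_{p+1}(G).$$
The next lemma follows the pattern of \cite[Lemma 3.1]{GK}.

\begin{lem}\label{word}
If $i\geq3$, then $\omega$ is interchangeable in every finite $p$-group.
\end{lem}

\begin{proof}
Passing to a quotient, we may assume that the right-hand side of \eqref{interch} is trivial. Then $\gamma_{p^2+1}(G)\leq\gamma_{p+3}(G)=1$. By \eqref{swap}, we have $[U^p,V]=[U,V]^p$ for normal subgroups $U,V$ with $U\leq\gamma_p(G)$. In particular $\gamma_{p+1}(G)^p\leq[\omega(G),G]$, so $\gamma_{p+1}(G)^{p^2}=1$. As $i\geq3$, \eqref{swap} now gives $[U^q,V]=[U,V]^q$ for all normal subgroups $U,V$. Also $[\gamma_j(N),G]\leq[\gamma_j(G),N]$ by \eqref{three}. Therefore
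\begin{gather*}
[N^q,G]=[N,G]^q=[N,G^q]=1,\\
[\gamma_p(N)^p,G]=[\gamma_p(N),G]^p\leq[\gamma_p(G),N]^p=[\gamma_p(G)^p,N]=1,\\
[\gamma_{p+1}(N),G]\leq[\gamma_{p+1}(G),N]=1.
\end{gather*}
Hence $[\omega(N),G]=1$.
\end{proof}

In contrast with the situation in \cite{GZ}, the $q$th power map of an $\omega$-maximal group need not be a homomorphism. We count its fibre over $1$ with Warning's second theorem \cite[Theorem 6.11]{LN}: if polynomials over $\F_p$ in $d$ variables have degrees summing to at most $\delta$ and have a common zero, then they have at least $p^{d-\delta}$ common zeros in $\F_p^d$.

\begin{teo}\label{lower}
If $i\geq p+1$, then every finite $p$-group $G$ satisfies
$$|\Om{i}(G)|\geq|G:G^q\gamma_p(G)^p\gamma_{p+1}(G)|.$$
\end{teo}

\begin{proof}
By induction on $|G|$ we may assume that $G$ is $\omega$-maximal. Then $\omega(G)$ is central by Lemma \ref{word}, so $\gamma_{p+2}(G)=1$ and $\Gamma=\gamma_p(G)$ is abelian. Two applications of \eqref{swap} give
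$$\gamma_{p+1}(G)^p=[\Gamma^p,G]=1,\qquad\gamma_2(G)^q=[G^q,G]=1.$$
Since $q$ divides $\binom qj$ when $p\nmid j$, the identity \eqref{HP} reduces to
\begin{equation}\label{power}
x_1^q\cdots x_r^q=(x_1\cdots x_r)^q\,c_p^{\binom qp}.
\end{equation}
Raising to the power $\binom qp$ is a homomorphism $\Gamma\to\Gamma^{q/p}$ that kills $\Gamma^p\gamma_{p+1}(G)$. So, writing $\Phi$ for the Frattini subgroup of $G$, the formula
$$\mu(g_1,\ldots,g_p)=[g_1,\ldots,g_p]^{\binom qp}$$
defines a multilinear map from $G/\Phi\times\cdots\times G/\Phi$ to $\Gamma^{q/p}$. The last factor in \eqref{power} is a product of fixed powers of the values $\mu(x_{j_1},\ldots,x_{j_p})$ with $j_1\neq j_2$. In particular,
\begin{equation}\label{phi}
(xy)^q=x^qy^q\quad\text{for }x\in G,\ y\in\Phi.
\end{equation}

Thus $B=\{y^q\mid y\in\Phi\}$ is a subgroup of the central subgroup $A=G^q\Gamma^{q/p}$. The quotient $A/B$ is elementary abelian, since $(x^q)^p=(x^p)^q\in B$ and $\Gamma^q=1$. Let $a$ be its dimension, and let $b$ be the dimension of the subspace $\Delta=B\Gamma^{q/p}/B$.

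Choose a minimal generating set $g_1,\ldots,g_d$ of $G$. For $\lambda\in\F_p^d$, represented by integers between $0$ and $p-1$, put $g(\lambda)=g_1^{\lambda_1}\cdots g_d^{\lambda_d}$. By \eqref{power}, the map $\lambda\mapsto g(\lambda)^qB$ from $\F_p^d$ to $A/B$ is the sum of a linear map and a polynomial map of degree at most $p$ with values in $\Delta$. In a basis of $A/B$ extending a basis of $\Delta$, the condition $g(\lambda)^q\in B$ consists of $a-b$ linear equations and $b$ equations of degree at most $p$. It holds for $\lambda=0$, hence for at least $p^{d-a-(p-1)b}$ values of $\lambda$. By \eqref{phi}, each of the corresponding cosets $g(\lambda)\Phi$ contains $|\Phi|/|B|$ solutions of $x^q=1$. Therefore
$$|\Om{i}(G)|\geq\frac{|G|}{|A|\,p^{(p-1)b}}.$$

It remains to show that $|\omega(G)|\geq|A|\,p^{(p-1)b}$. Put $A_j=G^q\Gamma^{p^j}$, so that
$$\omega(G)\geq A_1\geq\cdots\geq A_{i-1}=A.$$
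For $1\leq j\leq i-2$, the map $x\mapsto x^{p^{i-1-j}}B$ is a homomorphism from $A_j$ onto $\Delta$ that kills $A_{j+1}$. Hence $|A_j:A_{j+1}|\geq p^b$, and $|\omega(G):A|\geq p^{(i-2)b}\geq p^{(p-1)b}$.
\end{proof}

For the other implication we use potent filtrations \cite{FeGoJa}. These are the descending series $(N_j)_{j\geq 1}$ of subgroups of $G$ that reach $1$ and satisfy $[N_j,G]\leq N_{j+1}$ and $[N_j,{}_{p-1}G]\leq N_{j+1}^p$. If $(N_j)$ is a potent filtration, then so is $(N_j^p)$, by \cite[Proposition 3.2]{FeGoJa}. We lift roots along such a filtration as in the proof of \cite[Theorem 1.5]{KS}. For $p=2$ the next statement is the formula for powerful groups quoted in the introduction.

\begin{pro}\label{fibres}
If $G$ is a finite $p$-group with $\gamma_p(G)\leq G^{p^2}$, then $|\Om{i}(G)|=|G:G^q|$ for all $i\geq 1$.
\end{pro}

\begin{proof}
Put $P_1=G$ and $P_{j+1}=P_j^p[P_j,G]$. We first show by induction that $[P_j,{}_{p-1}G]\leq P_{j+1}^p$. For $j=1$ this follows from the hypothesis. For a normal subgroup $M$, \eqref{swap} gives $[M^p,G]\leq[M,G]^p[M,{}_pG]$, and iterating,
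$$[M^p,{}_{p-1}G]\leq[M,{}_{p-1}G]^p[M,{}_pG].$$
Assume the claim for $j$ and let $X=[P_{j+1},{}_{p-1}G]$. Then
\begin{align*}
X=[P_j^p,{}_{p-1}G][P_j,{}_pG]&\leq[P_j,{}_{p-1}G]^p[P_j,{}_pG]\\
&\leq P_{j+2}^p[P_{j+1}^p,G]\leq P_{j+2}^p[X,G].
\end{align*}
Hence $X\leq P_{j+2}^p$, and $(P_j)$ is a potent filtration.

Now let $(N_j)$ be any potent filtration of $G$. By \eqref{Hall},
$$(xw)^p\equiv x^pw^p\pmod{N_{j+1}^p}\quad\text{for }x\in G,\ w\in N_j.$$
So the $p$th power map induces epimorphisms $\varphi_j\colon N_j/N_{j+1}\to N_j^p/N_{j+1}^p$. Fix $z\in N_1^p$. For $x\in N_1$, the condition $x^p\equiv z\pmod{N_j^p}$ depends only on the coset $xN_j$, and it always holds for $j=1$. Each coset of $N_j$ that satisfies it contains exactly $|\ker\varphi_j|$ cosets of $N_{j+1}$ that satisfy the next condition. Thus $x\mapsto x^p$ maps $N_1$ onto $N_1^p$ with fibres of equal size.

Apply this $i$ times, to $(P_j)$, to $(P_j^p)$, and so on. We find that $x\mapsto x^q$ maps $G$ onto a subgroup, necessarily $G^q$, with fibres of equal size.
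\end{proof}

\begin{proof}[Proof of Theorem D]
For $k\leq p-2$, and for $k=p-1$ with $i\geq2$, the equivalence is \cite[Theorem B]{GZ}. Let $k=p$ and $i\geq p+1$. Then (1) implies (2) by Proposition \ref{fibres}. If (2) holds, Theorem \ref{lower} gives
$$G^q\gamma_p(G)=G^q\gamma_p(G)^p\gamma_{p+1}(G),$$
and (1) follows as in the proof of Theorem \ref{crit}.

For $k=p-1$ and $i=1$, the groups of maximal class in \cite[Theorem C]{GZ} satisfy (2) but not (1). (Their elements of order $p$ lie in an abelian subgroup, so the subgroup $\Omega_1(G)$ in that theorem equals $\Om{1}(G)$.) The remaining cases, namely $k=p$ with $i\leq p$, and $k\geq p+1$, are excluded by the example below.
\end{proof}

\begin{eje}\label{norm}
Let $2\leq d\leq p$. Restricting the norm of $\F_{p^p}/\F_p$ to a subspace of dimension $d$, we get a form $f$ of degree $p$ on $\F_p^d$ whose only zero is $0$. Let $V=(\Z/q\Z)^d$. By lifting the coefficients of $f$, choose a linear map $\ell\colon V^{\otimes p}\to\Z/q\Z$ with $\ell(v^{\otimes p})\equiv f(v)\pmod p$. It is onto because $f\neq0$. Let
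$$\mathfrak n=V\oplus V^{\otimes2}\oplus\cdots\oplus V^{\otimes(p-1)}\oplus(V^{\otimes p}/\ker\ell),$$
with the multiplication induced from the tensor algebra and $\mathfrak n^{p+1}=0$. Then $G=1+\mathfrak n$ is a $p$-group of class at most $p$, and $\gamma_p(G)$ lies in the cyclic group $1+\mathfrak n^p$ of order $q$.

If $x\in\mathfrak n$ has component $v$ in $V$, then
$$(1+x)^q=1+\binom qp v^{\otimes p},\qquad\text{where }v_p\left(\binom qp\right)=i-1.$$
Hence $G^q$ is the subgroup of order $p$ in $1+\mathfrak n^p$. Moreover $(1+x)^q=1$ if and only if $v\in pV$. So $\gamma_2(G)^q=1$ and
$$|\Om{i}(G)|=|G|/p^d.$$
If $|\gamma_p(G)|$ were less than $q$, the $q$th power map would be a homomorphism by \eqref{Hall}, with kernel of index $p$. This contradicts $d\geq2$. Therefore $|\gamma_p(G)|=q$ and $G^q\leq\gamma_p(G)$.

If $k\geq p+1$, or if $k=p$ and $i=1$, then $G$ satisfies condition (1) of Theorem D but not condition (2), because $|G:G^q\gamma_k(G)|=|G|/p$. If $k=p$ and $2\leq i\leq p$, take $d=i$. Then $|G:G^q\gamma_p(G)|=|G|/q=|\Om{i}(G)|$ while $\gamma_p(G)\nleq G^q$, so (2) holds and (1) fails.
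\end{eje}

\end{document}
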